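\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}

\newcommand*{\C}{\mathbb{C}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\dd}{\,\mathrm{d}}
\newcommand*{\FE}{\mathrm{FE}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\renewcommand*{\Re}{\operatorname{Re}}
\renewcommand*{\Im}{\operatorname{Im}}
\renewcommand*{\leq}{\leqslant}
\renewcommand*{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{hypothesisFE}{Hypothesis $\FE(N)$}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Functional equations and zeta functions of star bodies}
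\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The zeta function of a symmetric star body in $\R^d$ with gauge $N$ is the sum of $N(n)^{-s}$ over the non-zero lattice points. For an ellipsoid it satisfies Epstein's functional equation. We prove the converse for all real-analytic convex bodies and for all real-analytic planar star bodies. A functional equation of Riemann type, with an arbitrary gamma factor and an arbitrary Dirichlet series on the other side, forces the body to be an ellipsoid. In particular, the zeta function of a positive definite binary form has such a functional equation only if the form is a power of a quadratic form. For smooth bodies of positive curvature we obtain the converse for Epstein's gamma factor, and we show that ellipsoids are characterized by their lattice point count up to an error $o(R^{(d-1)/2})$. For bodies with corners the converse is false.
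\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since Hamburger's theorem \cite{Ham}, functional equations have been used to single out special Dirichlet series. This paper deals with a geometric question of this kind. Every star body has a zeta function, which encodes the number of lattice points in its dilates. Which bodies have a zeta function with a functional equation? Roughly speaking, the answer is that ellipsoids are the only sufficiently regular ones. The precise statements are Theorems \ref{thm_main} and \ref{thm_smooth}.

\subsection{The classical quadratic case}
Let $q$ be a positive definite quadratic form on $\R^d$ and let $q^{-1}$ be its dual form. Epstein \cite{Ep} proved that
\begin{equation}\label{eq_Epstein}
\pi^{-s/2}\Gamma\Bigl(\frac s2\Bigr)\sum_{n\neq0}q(n)^{-s/2}
=(\det q)^{-1/2}\pi^{-(d-s)/2}\Gamma\Bigl(\frac{d-s}2\Bigr)\sum_{m\neq0}q^{-1}(m)^{-(d-s)/2}
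\end{equation}
in the sense of meromorphic continuation. This follows from Poisson summation, because the Fourier transform of a power of $q$ is a multiple of a power of $q^{-1}$.

\subsection{Zeta functions of star bodies}
Let $K\subset\R^d$ be a star body, symmetric about the origin, with gauge $N$. Its \emph{zeta function}, often named after Hlawka, is
\[
\zeta_N(s)\coloneqq\sum_{n\in\Z^d\setminus\{0\}}N(n)^{-s},\qquad \Re(s)>d.
\]
The meromorphic continuation of such series was studied by Mahler \cite{Ma} and Bochner \cite{Bo} for polynomials and by Hlawka \cite{Hl} for convex bodies. See \cite{DLR} for a recent treatment of closely related series. The question of the functional equation was taken up by Montoro \cite{Mo}. He worked out the circle, the ellipse and the square, and asked which planar regions have a functional equation and which regions share the same zeta function.

The corresponding \emph{local} problem has received more attention. There one asks that the Fourier transform of $N^{-s}$ have a prescribed shape in every single direction. For polynomials this leads to prehomogeneous vector spaces \cite{SS} and to the classification problem of \cite{EKP}. For convex bodies it is close to the characterization of ellipsoids by their section functions in \cite{KMY}. These results do not answer the global question. A functional equation for $\zeta_N(s)$ only constrains sums over all the dual lattice points at which the support function takes a given value. Such level sets can be large, nothing is known about their structure for a general body, and their terms could compensate each other.

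\subsection{Functional equations and ellipsoids}
We consider functional equations of the shape
\[
\gamma(s)\zeta_N(s)=\overline{\gamma}(\delta-s)D(\delta-s).
\]
Here $\gamma(s)$ is any product of gamma functions and an exponential, $\delta$ is any real number, and $D(s)$ is any general Dirichlet series. No relation between $D(s)$ and $K$ is assumed. Suppose that the boundary of $K$ is real-analytic. We show that such an equation holds only for ellipsoids
\begin{itemize}
\item in every dimension $d\geq2$, if $K$ is convex,
\item in dimension $2$, without any convexity assumption.
\end{itemize}
For instance, $\sum(n_1^{2k}+\dots+n_d^{2k})^{-s}$ has no functional equation of Riemann type if $k\geq2$. In the convex case the proof has three steps.
\begin{enumerate}
\item The functional equation prescribes the singularities of a sum of marginal distributions of $K$. By analytic continuation, the \emph{mean} of the normalized Fourier transform of $N^{-s}$ over a level set is then the same for all levels.
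\item The value $\zeta_N(0)=-1$ and the symmetry of the gamma factor give the modulus of this mean on the line $\Re(s)=d/2$.
\item This modulus is the largest one allowed by Plancherel's theorem. Hence the \emph{variance} is zero, and no information on the level sets is needed.
\end{enumerate}
Reading a functional equation through the singularities of a transform is an old idea, used in \cite{BC}, \cite{KM} and \cite{CG}. The passage from the mean to the individual directions in steps (2) and (3) seems to be new.

\subsection{The case of smooth convex bodies}
If the boundary is only $\mathcal C^\infty$, with positive curvature, the analytic continuation in step (1) is lost. We show instead that the lattice point count determines the centro-affine surface area of $K$. The Blaschke--Santal\'o inequality then implies that $K$ is an ellipsoid
\begin{itemize}
\item if $\zeta_N(s)$ has a functional equation with the gamma factor of \eqref{eq_Epstein}, or
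\item if the number of lattice points in $RK$ differs by $o(R^{(d-1)/2})$ from the corresponding number for some ellipsoid.
\end{itemize}

\subsection{Other results}
Section \ref{sec_examples} shows that some regularity is necessary. It contains a piecewise elliptic star body which has the zeta function of the disc. It also contains two inequivalent smooth convex bodies with the same zeta function.

Some intermediate cases are not settled here. They include arbitrary gamma factors for smooth non-analytic bodies, and non-convex analytic bodies in dimension at least $3$.

\subsection{Organisation of the paper}
Section \ref{sec_back} collects the background on marginals and Fourier transforms of gauges. In Section \ref{sec_sing} a functional equation is translated into a statement on singularities. Analytic bodies are treated in Section \ref{sec_analytic} and smooth ones in Section \ref{sec_smooth}. The examples are in Section \ref{sec_examples}. Appendix \ref{ap_gamma} contains the estimates on gamma factors.

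\begin{notation}
Throughout, $d\geq2$ and $s=\sigma+it$. We put $e(x)\coloneqq e^{2\pi ix}$ and $\widehat f(\xi)\coloneqq\int f(x)e(-\langle x,\xi\rangle)\dd x$. The volume of $K$ is $\abs K$, and $B$ is the Euclidean unit ball. Unless otherwise stated, $m$ runs through $\Z^d\setminus\{0\}$. Ellipsoids are centred at the origin. For functions of real variables, \emph{analytic} means real-analytic. Other lattices reduce to $\Z^d$ by a linear change of variables.
\end{notation}

\section{Background on gauges and their zeta functions}\label{sec_back}

The material of this section is classical, see \cite{Ko} for the Fourier transforms. We include the proofs of the exact statements that we need.

\subsection{Generalities}
\begin{definition}
A \emph{gauge} is a continuous function $N:\R^d\to[0,+\infty)$, positive away from $0$, such that $N(rx)=\abs rN(x)$ for all real $r$. It is \emph{smooth} (respectively \emph{analytic}) if it is so on $\R^d\setminus\{0\}$. We put
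\[
K\coloneqq\{N\leq1\},\qquad h(\xi)\coloneqq\max_{x\in K}\langle x,\xi\rangle,\qquad K^\circ\coloneqq\{h\leq1\}.
\]
\end{definition}
Let $\omega$ be the probability measure on $\partial K$ defined by
\[
\int_{\R^d}f(x)\dd x=d\abs K\int_0^{+\infty}\int_{\partial K}f(rx)\dd\omega(x)\,r^{d-1}\dd r.
\]
If $N$ is smooth (respectively analytic), then so are the hypersurface $\partial K$ and the positive density of $\omega$.

For $\xi\neq0$, the \emph{marginal} $p_\xi$ is the image of $\omega$ under $x\mapsto\abs{\langle x,\xi\rangle}$. We use the same letter for its density, so that $p_{r\xi}(\tau)=r^{-1}p_\xi(\tau/r)$ for $r>0$. Let $C(\xi)$ be the set of positive critical values of $x\mapsto\langle x,\xi\rangle$ on $\partial K$.

\begin{lemma}\label{lem_marg}
Let $N$ be a smooth gauge. There exists $c_0>0$ with the following properties.
\begin{enumerate}
\item We have $C(\xi)\subset(2c_0\abs\xi,+\infty)$. If $K$ is convex, then $C(\xi)=\{h(\xi)\}$.
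\item The marginal $p_\xi$ is smooth on $(0,+\infty)\setminus C(\xi)$. Its even extension is smooth in $(\xi,\tau)$ for $\abs\tau\leq2c_0\abs\xi$.
\item If $N$ is analytic, then $p_\xi$ is analytic on $(0,+\infty)\setminus C(\xi)$. For $\abs\xi=1$ it extends holomorphically to the disc $\abs\tau\leq c_0$, with a bound independent of $\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}[Proof of Lemma \ref{lem_marg}]
At a critical point $x$ we have $\xi=v\nabla N(x)$ for some real $v$. By Euler's identity the critical value is $v$, and $\abs v=\abs\xi/\abs{\nabla N(x)}\gg\abs\xi$. If $K$ is convex and $v>0$, then $x$ is a global maximum. This proves (1).

The map $(\xi,x)\mapsto(\xi,\langle x,\xi\rangle)$ is a proper submersion above its regular values. The image of a smooth (respectively analytic) density under a proper smooth (respectively analytic) submersion is smooth (respectively analytic). This gives (2) and, by compactness of the unit sphere and after decreasing $c_0$, also (3).
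\end{proof}

\subsection{Fourier transforms of powers of a gauge}
Let $N$ be smooth. For $\xi\neq0$ and $\sigma>d-1$, define
\[
M(\xi,s)\coloneqq\int_{\partial K}\abs{\langle x,\xi\rangle}^{s-d}\dd\omega(x)=\int_0^{+\infty}\tau^{s-d}\dd p_\xi(\tau).
\]
Subtracting Taylor polynomials of $p_\xi$ near $0$ continues $M(\xi,s)$ meromorphically to $\C$. The only possible poles are simple and lie at $s=d-1-j$ with $j\geq0$ even. The residue there is the coefficient of $\tau^j$ in $p_\xi$. The continuation is continuous and homogeneous of degree $s-d$ in $\xi$, and
\begin{equation}\label{eq_Mbound}
M(\xi,s)\ll\abs\xi^{\sigma-d}
\end{equation}
in every vertical strip, at a positive distance from these points. We put
\begin{gather*}
\chi(s)\coloneqq(2\pi)^{s-d}\,\Gamma(d-s)\cos\frac{\pi(d-s)}2,\\
F(\xi,s)\coloneqq d\abs K\chi(s)M(\xi,s),\qquad a(\xi,s)\coloneqq h(\xi)^{d-s}F(\xi,s).
\end{gather*}
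The zeros of $\chi(s)$ cancel the poles of $M(\xi,s)$. Hence $F(\xi,s)$ and $a(\xi,s)$ are holomorphic for $\sigma<d$, and $a(\xi,s)$ is continuous and homogeneous of degree $0$ in $\xi$. Since $M(\xi,d)=1$,
\begin{equation}\label{eq_pole}
a(\xi,d-s)\sim\frac{d\abs K}{s}\qquad\text{as $s\to0$}.
\end{equation}

\begin{proposition}\label{prop_Fourier}
Let $N$ be a smooth gauge. For $\sigma<d$, the Fourier transform of the tempered distribution $N^{-s}$ coincides with $F(\cdot,s)$ away from the origin. In particular $F(\xi,0)=0$. If $\sigma=d/2$, then
\begin{equation}\label{eq_Plancherel}
\int_{K^\circ}\abs{a(\xi,s)}^2\dd\xi=\abs K.
\end{equation}
\end{proposition}
\begin{proof}[Proof of Proposition \ref{prop_Fourier}]
For $\varepsilon>0$, the Fourier transform of $e^{-\varepsilon N}N^{-s}$ is
\[
d\abs K\,\Gamma(d-s)\int_{\partial K}\bigl(\varepsilon+2\pi i\langle x,\xi\rangle\bigr)^{s-d}\dd\omega(x).
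\]
If $d-1<\sigma<d$, this is $O(\abs\xi^{\sigma-d})$ uniformly in $\varepsilon$. It tends to $F(\xi,s)$ as $\varepsilon\to0$, by dominated convergence and the symmetry of $\omega$. The first assertion follows by analytic continuation in $s$.

Let $Y$ be a spherical harmonic of degree $j$. By \cite[Chapter IV, Theorem 4.1]{SW}, for $0<\sigma<d$ the Fourier transform of $\abs x^{-s}Y(x/\abs x)$ is
\begin{equation}\label{eq_Hecke}
i^{-j}\pi^{s-d/2}\,\frac{\Gamma((j+d-s)/2)}{\Gamma((j+s)/2)}\,\abs\xi^{s-d}\,Y(\xi/\abs\xi).
\end{equation}
The constant has modulus $1$ when $\sigma=d/2$. Expanding $N^{-s}$ in spherical harmonics, we get on this line
\[
\int_{K^\circ}\abs{a(\xi,s)}^2\dd\xi=\frac1d\int_{S^{d-1}}\abs{F(\theta,s)}^2\dd\theta=\frac1d\int_{S^{d-1}}N(\theta)^{-d}\dd\theta=\abs K.\qedhere
\]
\end{proof}

\subsection{Meromorphic continuation of the zeta function}
\begin{proposition}\label{prop_Poisson}
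Let $N$ be a smooth gauge. Then $\zeta_N(s)$ extends holomorphically to $\C\setminus\{d\}$, $\zeta_N(0)=-1$, and
\begin{equation}\label{eq_Poisson}
\zeta_N(s)=\sum_{m}F(m,s)=\sum_m a(m,s)h(m)^{s-d}\qquad(\sigma<0).
\end{equation}
\end{proposition}
\begin{proof}[Proof of Proposition \ref{prop_Poisson}]
Let $\eta$ be a smooth function which vanishes near $0$ and equals $1$ for $\abs x\geq1/2$. Put $f_s\coloneqq\eta N^{-s}$ and $g_s\coloneqq(1-\eta)N^{-s}$. For $\sigma>d$, Poisson summation gives
\[
\zeta_N(s)=\widehat{f_s}(0)+\sum_m\widehat{f_s}(m).
\]
By integration by parts, the terms $\widehat{f_s}(m)$ are entire in $s$ and decay rapidly in $m$, locally uniformly in $s$. The term $\widehat{f_s}(0)$ is $d\abs K/(s-d)$ plus an entire function, and its continuation to $\sigma<d$ is $-\widehat{g_s}(0)$. Therefore
\[
\zeta_N(s)=-\widehat{g_s}(0)+\sum_m\bigl(F(m,s)-\widehat{g_s}(m)\bigr)\qquad(\sigma<d).
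\]
If $\sigma<0$ or $s=0$, then $g_s$ is continuous and $\widehat{g_s}(m)=F(m,s)-\widehat{f_s}(m)$ is absolutely summable. Thus $\widehat{g_s}(0)+\sum_m\widehat{g_s}(m)=g_s(0)$. This value is $0$ if $\sigma<0$ and $1$ if $s=0$.
\end{proof}

We will also use the following consequence of the convergence of Riemann sums. If $f$ is continuous on $\R^d\setminus\{0\}$ and homogeneous of degree $0$, then
\begin{equation}\label{eq_Riemann}
\lim_{R\to+\infty}R^{-d}\sum_{h(m)\leq R}f(m)=\int_{K^\circ}f,\qquad
\lim_{s\to0^-}s\sum_mf(m)h(m)^{s-d}=-d\int_{K^\circ}f.
\end{equation}
The second limit follows from the first one by partial summation.

\section{Functional equations and singularities of marginals}\label{sec_sing}

\subsection{Functional equations of Riemann type}
\begin{hypothesisFE}
The function $\zeta_N(s)$ has a meromorphic continuation to $\C$, and there exist
\begin{itemize}
\item a function $\gamma(s)=Q^s\prod_{j=1}^{r}\Gamma(\lambda_js+\mu_j)$ with $r\geq0$, $Q>0$, $\lambda_j>0$ and $\mu_j\in\C$,
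\item a real number $\delta$,
\item a series $D(s)=\sum_{\nu>0}b(\nu)\nu^{-s}$, absolutely convergent in some right half-plane, where the support of $b:(0,+\infty)\to\C$ meets every bounded interval in a finite set,
\end{itemize}
such that, with $\overline\gamma(s)\coloneqq\overline{\gamma(\bar s)}$,
\[
\gamma(s)\zeta_N(s)=\overline\gamma(\delta-s)D(\delta-s)
\]
in some left half-plane.
\end{hypothesisFE}
A root number can be absorbed in $D(s)$. We put
\[
\lambda\coloneqq\sum_{j}\lambda_j,\qquad G(s)\coloneqq\frac{\overline\gamma(\delta-s)}{\gamma(s)},\qquad c(\nu)\coloneqq b(\nu)\nu^{d-\delta}.
\]
The functional equation becomes
\begin{equation}\label{eq_FE}
\zeta_N(s)=G(s)\sum_\nu c(\nu)\nu^{s-d},
\end{equation}
and we have
\begin{equation}\label{eq_unitary}
G(s)\overline{G(\delta-\bar s)}=1.
\end{equation}
The number $Q$ can be changed at will, at the cost of rescaling the exponents and the coefficients of $D(s)$. When $\lambda=1/2$ we choose it, in this section and the next one, as in Lemma \ref{lem_gamma}.

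\subsection{All the singularities have the same shape}
For $\nu>0$, define
\[
S(\nu)\coloneqq\{m:\nu\in C(m)\},\qquad P_\nu\coloneqq\sum_{m\in S(\nu)}p_{m/\nu}.
\]
The set $S(\nu)$ is finite by Lemma \ref{lem_marg}.

\begin{theorem}\label{thm_germ}
Let $N$ be an analytic gauge satisfying Hypothesis $\FE(N)$. Then $\lambda\leq1/2$, and there is a distribution $k$ on $(0,+\infty)$ such that, for every $\nu>0$,
\[
P_\nu-c(\nu)k\quad\text{is analytic in a neighbourhood of $1$}.
\]
If $\lambda<1/2$, then $k$ itself is analytic near $1$.
\end{theorem}
\begin{remark}
The distribution $k$ does not depend on $\nu$. We will never need to compute it.
\end{remark}
\begin{proof}[Proof of Theorem \ref{thm_germ}]
Put $\kappa(s)\coloneqq G(s)/(d\abs K\chi(s))$. By \eqref{eq_Poisson} and \eqref{eq_FE},
\begin{equation}\label{eq_two}
\sum_mM(m,s)=\kappa(s)\sum_\nu c(\nu)\nu^{s-d}
\end{equation}
in a left half-plane. Consider a vertical line far to the left. The left-hand side is bounded for $\abs t\geq1$ by \eqref{eq_Mbound}. The series on the right is dominated by its first non-zero term, so it is bounded away from $0$. By Lemma \ref{lem_gamma},
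\[
\abs{\kappa(\sigma+it)}\asymp\abs t^{(1-2\lambda)\sigma+\lambda\delta-d+1/2}.
\]
This exponent is therefore non-positive for all sufficiently negative $\sigma$, which gives $\lambda\leq1/2$.

Fix a non-integer $\sigma_0<0$ such that, on the line $\sigma=\sigma_0$, the identity \eqref{eq_two} holds with absolute convergence and $\kappa(s)$ has no pole. Put $n_0\coloneqq d-1-\sigma_0$. For $\varphi\in\mathcal C_c^\infty(0,+\infty)$ let
\begin{equation}\label{eq_k}
\widetilde\varphi(s)\coloneqq\int_0^{+\infty}\varphi(\tau)\tau^{d-s-1}\dd\tau,\qquad
\langle k,\varphi\rangle\coloneqq\frac1{2\pi i}\int_{(\sigma_0)}\kappa(s)\widetilde\varphi(s)\dd s.
\end{equation}
Let $T_m$ be the sum of the terms of degree less than $n_0$ in the Taylor series of $p_m$ at $0$. Mellin inversion on the line $\sigma=d$ and a shift of the contour give
\[
\frac1{2\pi i}\int_{(\sigma_0)}M(m,s)\widetilde\varphi(s)\dd s=\langle p_m-T_m,\varphi\rangle.
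\]
We multiply \eqref{eq_two} by $\widetilde\varphi(s)$ and integrate term by term. This yields
\begin{equation}\label{eq_dist}
\sum_m\bigl(p_m(\tau)-T_m(\tau)\bigr)=\sum_{\nu'}\frac{c(\nu')}{\nu'}\,k\Bigl(\frac\tau{\nu'}\Bigr)
\end{equation}
in the sense of distributions on $(0,+\infty)$.

Fix $\nu>0$ and let $\tau$ vary in a small complex disc centred at $\nu$. For large $\abs m$, Lemma \ref{lem_marg} shows that $p_m-T_m$ is holomorphic on this disc and is $O(\abs m^{-1-n_0})=O(\abs m^{\sigma_0-d})$. For large $\nu'$, Lemma \ref{lem_gamma} shows that the term on the right is holomorphic on the disc and is $O(\abs{c(\nu')}(\nu')^{\sigma_0-d})$. So the tails of both series in \eqref{eq_dist} are analytic near $\nu$.

By the same two lemmas, each of the finitely many remaining terms is analytic near $\nu$, except possibly those with $m\in S(\nu)$ or $\nu'=\nu$. It remains to put $\tau=\nu u$ and to multiply by $\nu$.
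\end{proof}

\section{Zeta functions of analytic star bodies}\label{sec_analytic}

\subsection{Statement of the result}
\begin{theorem}\label{thm_main}
Let $N$ be an analytic gauge on $\R^d$. If $d\geq3$, assume that $K$ is convex. Then Hypothesis $\FE(N)$ holds if and only if $K$ is an ellipsoid.
\end{theorem}
The shape of Hypothesis $\FE(N)$ is preserved by a dilation of the variable $s$. Taking $N=f^{1/(2\ell)}$, we get the following consequence.
\begin{corollary}
Let $f$ be a positive definite real form of degree $2\ell$ in $d$ variables. If $d\geq3$, assume that $\{f\leq1\}$ is convex. Then $\sum_{n\neq0}f(n)^{-s}$ satisfies a functional equation of Riemann type if and only if $f$ is the $\ell$-th power of a quadratic form.
\end{corollary}
Ellipsoids satisfy Hypothesis $\FE(N)$ by \eqref{eq_Epstein}. The converse is the combination of Propositions \ref{prop_convex} and \ref{prop_plane} below.

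\subsection{The case of convex bodies}
\begin{proposition}\label{prop_convex}
Let $N$ be an analytic gauge satisfying Hypothesis $\FE(N)$. If $K$ is convex, then it is an ellipsoid.
\end{proposition}
\begin{proof}[Proof of Proposition \ref{prop_convex}]
\emph{Step 1: the means over the levels.}
Here $S(\nu)=\{m:h(m)=\nu\}$. Let $r(\nu)$ be its cardinality. The measure $P_\nu$ has mass $r(\nu)$, is carried by $(0,1]$, and is analytic on $(0,1)$. Consider a linear combination of the $P_\nu$ which is analytic near $1$. It vanishes to the right of $1$, hence near $1$, hence identically.

We apply this observation to Theorem \ref{thm_germ}. If $r(\nu)>0$, then $P_\nu$ is not analytic near $1$. Hence $c(\nu)\neq0$, the distribution $k$ is not analytic near $1$, and $\lambda=1/2$. It follows in turn that $c(\nu)=0$ whenever $r(\nu)=0$. Finally, $c(\nu')P_\nu-c(\nu)P_{\nu'}$ is analytic near $1$, so it is zero. Comparing masses, we find a constant $c\neq0$ and a probability measure $P$ such that
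\[
c(\nu)=c\,r(\nu),\qquad P_\nu=r(\nu)P\qquad(\nu>0).
\]
We have $\sum_{h(m)=\nu}a(m,s)=d\abs K\chi(s)\int u^{s-d}\dd P_\nu(u)$ for $\sigma>d-1$. So there is a meromorphic function $A(s)$, independent of $\nu$, such that
\begin{equation}\label{eq_level}
\sum_{h(m)=\nu}a(m,s)=r(\nu)A(s).
\end{equation}
It is real on the real axis, holomorphic for $\sigma<d$, and $A(0)=0$. Summing \eqref{eq_level} over $\nu\leq R$ and using \eqref{eq_Riemann}, we get
\begin{equation}\label{eq_mean}
A(s)=\frac1{\abs{K^\circ}}\int_{K^\circ}a(\xi,s)\dd\xi\qquad(\sigma<d).
\end{equation}

\emph{Step 2: the modulus of the mean.}
By \eqref{eq_Poisson} and \eqref{eq_level},
\begin{equation}\label{eq_polar}
\zeta_N(s)=A(s)\sum_mh(m)^{s-d}\qquad(\sigma<0).
\end{equation}
Comparison with \eqref{eq_FE} gives $A(s)=cG(s)$. By \eqref{eq_unitary},
\begin{equation}\label{eq_AA}
A(s)A(\delta-s)=\abs c^2.
\end{equation}
Since $A(0)=0$, the function $A(s)$ has a pole at $\delta$, so that $\delta\geq d$. On the line $\sigma=d/2$ it is bounded, by \eqref{eq_mean}, \eqref{eq_Plancherel} and the Cauchy--Schwarz inequality. On the same line $\abs{G(s)}\asymp\abs t^{(\delta-d)/2}$ by Lemma \ref{lem_gamma}. Hence $\delta=d$.

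Now let $s\to0^-$. From \eqref{eq_polar}, \eqref{eq_Riemann} and $\zeta_N(0)=-1$ we obtain $A(s)\sim s/(d\abs{K^\circ})$. From \eqref{eq_level} and \eqref{eq_pole} we obtain $A(d-s)\sim d\abs K/s$. Thus the constant in \eqref{eq_AA} is $\abs K/\abs{K^\circ}$, and
\begin{equation}\label{eq_modulus}
\abs{A(s)}^2=\frac{\abs K}{\abs{K^\circ}}\qquad(\sigma=d/2).
\end{equation}

\emph{Step 3: the variance.}
For $\sigma=d/2$, equations \eqref{eq_Plancherel}, \eqref{eq_mean} and \eqref{eq_modulus} give
\[
\int_{K^\circ}\abs{a(\xi,s)-A(s)}^2\dd\xi=\abs K-\abs{K^\circ}\,\abs{A(s)}^2=0.
\]
So $h(\xi)^{d-s}M(\xi,s)$ is independent of $\xi$ on this line, and by analytic continuation for all $s$. At $s=d+2$ this says that $h(\xi)^2$ is a constant multiple of
\[
\int_{\partial K}\langle x,\xi\rangle^2\dd\omega(x),
\]
which is a positive definite quadratic form. The convex body $K$, whose support function is $h$, is therefore an ellipsoid.
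\end{proof}

\subsection{The case of planar star bodies}
\begin{proposition}\label{prop_plane}
Let $N$ be an analytic gauge on $\R^2$ satisfying Hypothesis $\FE(N)$. Then $K$ is convex.
\end{proposition}
\begin{proof}[Proof of Proposition \ref{prop_plane}]
For $x\in\partial K$, consider the function $\ell_x(y)\coloneqq\langle y,\nabla N(x)\rangle$ on $\partial K$. It has a critical point at $x$, with value $1$. Let $q_x(u)$ be the germ at $u=1$ of the density of the image under $\ell_x$ of the restriction of $\omega$ to a small arc around $x$. The set $X(\nu)\coloneqq\{x\in\partial K:\nu\nabla N(x)\in\Z^2\}$ is finite, and near $1$
\begin{equation}\label{eq_local}
P_\nu=2\sum_{x\in X(\nu)}q_x+\text{an analytic function}.
\end{equation}

To the left of $1$, each $q_x$ is a convergent Puiseux series in $1-u$. For such a series $f$, let $f^\flat$ be the sum of its terms with non-integer exponents. The map $f\mapsto f^\flat$ is linear and kills the germs which are analytic at $1$. There are three types of points.
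\begin{itemize}
\item If the curvature at $x$ is positive, then $x$ is a non-degenerate local maximum of $\ell_x$. To the left of $1$, the germ $q_x$ is $(1-u)^{-1/2}$ times a positive analytic function, so $q_x^\flat=q_x$.
\item If the curvature at $x$ is negative, then $x$ is a local minimum and $q_x^\flat=0$.
\item The curvature vanishes at finitely many points only.
\end{itemize}
Let $X^+(\nu)$ be the set of points of the first type in $X(\nu)$. A point of positive curvature belongs to some $X^+(\nu)$ if and only if its normal direction is rational. Such points are dense in every arc of positive curvature.

Choose $\nu_0$ with $X^+(\nu_0)\neq\emptyset$. The terms $q_x$ in \eqref{eq_local} are non-negative, so $P_{\nu_0}$ is unbounded near $1$. By Theorem \ref{thm_germ}, $c(\nu_0)\neq0$ and
\[
P_\nu^\flat=\frac{c(\nu)}{c(\nu_0)}P_{\nu_0}^\flat\qquad(\nu>0).
\]
Choose $\eta\in(0,1)$ such that $P_{\nu_0}^\flat$ and the finitely many series $q_x^\flat$ of the third type converge on $(1-\eta,1)$. Then, \emph{for every} $\nu$, the germ
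\begin{equation}\label{eq_plus}
\sum_{x\in X^+(\nu)}q_x
\end{equation}
extends analytically to $(1-\eta,1)$.

For $x\in X^+(\nu)$, follow $\partial K$ from $x$ in both directions up to the first critical point of $\ell_x$. Let $u_x<1$ be the larger of the two critical values so reached. The two monotone arcs continue $q_x$ to a positive analytic function on $(u_x,1)$, which tends to $+\infty$ at $u_x$. Hence the continuation of \eqref{eq_plus} tends to $+\infty$ at the largest of the $u_x$. We conclude that
\begin{equation}\label{eq_gap}
u_x\leq1-\eta
\end{equation}
for every point $x$ of positive curvature with rational normal direction.

Suppose that $K$ is not convex. Then the curvature changes sign at some point $x_0$, and the angle of the normal has a strict local extremum there. Let $x$ tend to $x_0$ through points of positive curvature with rational normal direction. On the other side of $x_0$ there is a point $x'$ with the same normal as $x$, and $x'\to x_0$. It is the first critical point of $\ell_x$ in that direction. Thus $u_x\geq\ell_x(x')\to1$, which contradicts \eqref{eq_gap}.
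\end{proof}

\section{Zeta functions of smooth convex bodies}\label{sec_smooth}

In this section $N$ is smooth, $K$ is convex, and $\partial K$ has positive Gaussian curvature. We put
\[
E(s)\coloneqq\pi^{s-d/2}\,\frac{\Gamma((d-s)/2)}{\Gamma(s/2)},\qquad \mathcal N_K(R)\coloneqq\#(RK\cap\Z^d).
\]

\subsection{An affine invariant}
Let $h(\xi)=1$. By the Morse lemma with parameters,
\begin{equation}\label{eq_Morse}
p_\xi(u)=(1-u^2)^{(d-3)/2}\,w(\xi,u)\qquad(0\leq u<1),
\end{equation}
where $w$ is smooth on $\partial K^\circ\times[0,1]$ and $w(\xi,1)>0$. The following proposition is a form of the stationary phase expansion of Hlawka and Herz, see \cite{He}.

\begin{proposition}\label{prop_alpha}
There is a constant $c_d>0$, depending only on $d$, such that the function $\alpha(\xi)\coloneqq c_d\abs K\,w(\xi/h(\xi),1)$ satisfies
\begin{equation}\label{eq_alpha}
a(\xi,s)=E(s)\bigl(\alpha(\xi)+O(\abs t^{-1})\bigr)
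\end{equation}
as $\abs t\to+\infty$ on any vertical line, uniformly in $\xi$. The number $\Omega(K)\coloneqq\int_{K^\circ}\alpha$ satisfies $\Omega(K)\leq\abs B$, with equality if and only if $K$ is an ellipsoid.
\end{proposition}
\begin{remark}
Up to the factor $d$, the number $\Omega(K)$ is the centro-affine surface area of $K$, and the inequality is a known affine isoperimetric inequality, see \cite{Lu}. We do not need this identification.
\end{remark}
\begin{proof}[Proof of Proposition \ref{prop_alpha}]
The constant $w(\xi,1)$ contributes to $M(\xi,s)$ the term
\[
w(\xi,1)\,\frac{\Gamma((s-d+1)/2)\,\Gamma((d-1)/2)}{2\,\Gamma(s/2)},
\]
whose size is $\abs t^{-(d-1)/2}$. The rest of \eqref{eq_Morse} is $(1-u)^{(d-1)/2}$ times a smooth function on $[0,1]$. Its continued Mellin transform is $O(\abs t^{-(d+1)/2})$, by the usual estimate for a Fourier integral with an algebraic singularity at an endpoint. The product of $\chi(s)$ and the above quotient of gamma functions is a positive constant times $E(s)$, as the case $K=B$ and \eqref{eq_Hecke} show. This proves \eqref{eq_alpha}.

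On the line $\sigma=d/2$ we have $\abs{E(s)}=1$. Letting $t\to+\infty$ in \eqref{eq_Plancherel} gives $\int_{K^\circ}\alpha^2=\abs K$. Hence
\[
\Omega(K)^2\leq\abs K\abs{K^\circ}\leq\abs B^2.
\]
The second inequality is the Blaschke--Santal\'o inequality for symmetric convex bodies. Equality holds in it exactly for ellipsoids \cite{MP}. For an ellipsoid, $\alpha$ is constant and the first inequality is also an equality.
\end{proof}

\subsection{Two characterizations of ellipsoids}
\begin{theorem}\label{thm_smooth}
Let $K$ be a symmetric convex body whose boundary is smooth and has positive Gaussian curvature. The following assertions are equivalent.
\begin{enumerate}
\item $K$ is an ellipsoid.
\item Hypothesis $\FE(N)$ holds with $\gamma(s)=\pi^{-s/2}\Gamma(s/2)$ and $\delta=d$.
\item There is an ellipsoid $K'$ such that $\mathcal N_K(R)-\mathcal N_{K'}(R)=o(R^{(d-1)/2})$ as $R\to+\infty$.
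\end{enumerate}
\end{theorem}
\begin{proof}[Proof of Theorem \ref{thm_smooth}]
Clearly (1) implies (2) and (3). By Proposition \ref{prop_alpha}, it is enough to deduce $\Omega(K)=\abs B$ from (2) and from (3).

Assume (2), so that $\zeta_N(s)=E(s)D(d-s)$. By \eqref{eq_Poisson} and \eqref{eq_alpha}, the absolutely convergent series
\[
D(d-s)-\sum_m\alpha(m)h(m)^{s-d}
\]
tends to $0$ as $\abs t\to+\infty$ on a line far to the left. Its coefficients are mean values along this line, so they all vanish. By analytic continuation,
\[
\zeta_N(s)=E(s)\sum_m\alpha(m)h(m)^{s-d}\qquad(\sigma<0).
\]
Let $s\to0^-$. We have $E(s)\sim s/(d\abs B)$ and $\zeta_N(0)=-1$, so \eqref{eq_Riemann} gives $\Omega(K)=\abs B$.

Assume (3). Fix $\nu>0$ and a non-zero function $\psi\geq0$ in $\mathcal C_c^\infty(0,+\infty)$. For large $X$, put $f(r)\coloneqq r^{1-d}\psi(r/X)e(\nu r)$. Let $\varpi_m$ be the image of $\omega$ under $x\mapsto\langle x,m\rangle$. For $m\neq0$ its density is $p_m(\abs\tau)/2$. Poisson summation for $f\circ N$ gives
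\[
\sum_{n\neq0}f(N(n))=d\abs K\sum_{m\in\Z^d}I_m,\qquad I_m\coloneqq\int_\R X\widehat\psi\bigl(X(\tau-\nu)\bigr)\dd\varpi_m(\tau).
\]
All the moments of $\widehat\psi$ vanish, since $\psi$ vanishes near $0$.

Suppose that $c_0\abs m\geq2\nu$. By Lemma \ref{lem_marg} and a smooth cut-off, $\varpi_m$ is the sum of two parts. The first is a function whose $d$-th derivative is $O(\abs m^{-d-1})$. The second is a measure of mass at most $1$ supported in $\abs\tau\geq c_0\abs m$. Both parts contribute $O(X^{-d}\abs m^{-d-1})$ to $I_m$. For each of the finitely many other $m\in\Z^d$ with $h(m)\neq\nu$, the measure $\varpi_m$ is smooth near $\nu$, so $I_m=O(X^{-d})$.

If $h(m)=\nu$, we use \eqref{eq_Morse} and substitute $\tau=\nu-v/X$. Altogether,
\[
\lim_{X\to+\infty}X^{(d-3)/2}\sum_{n\neq0}f(N(n))=C\,\nu^{-(d-1)/2}\sum_{h(m)=\nu}\alpha(m),
\]
where $C$ is the product of a positive constant depending only on $d$ and of
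\[
\int_0^{+\infty}\widehat\psi(-v)v^{(d-3)/2}\dd v=\Gamma\Bigl(\frac{d-1}2\Bigr)\int_0^{+\infty}\psi(r)(-2\pi ir)^{-(d-1)/2}\dd r\neq0.
\]
On the other hand, $\sum_{n\neq0}f(N(n))=-\int f'(r)\mathcal N_K(r)\dd r$. Here $f'\ll X^{1-d}$, and $f'$ is supported in $r\asymp X$. By (3), the above limit is the same for $K$ and for $K'$. Hence the sums $\sum_{h(m)=\nu}\alpha(m)$ are the same for the two bodies, for every $\nu$. Summing over $\nu\leq R$ and using \eqref{eq_Riemann}, we get $\Omega(K)=\Omega(K')=\abs B$.
\end{proof}

\section{Examples}\label{sec_examples}

\subsection{The square}
If $N(x,y)=\max(\abs x,\abs y)$, then $\zeta_N(s)=8\zeta(s-1)$, as is well known. Hypothesis $\FE(N)$ holds with $\gamma(s)=\pi^{-s/2}\Gamma((s-1)/2)$ and $\delta=3$. So Theorem \ref{thm_main} does not extend to all convex bodies.

\subsection{A star body with the zeta function of the disc}
\begin{proposition}\label{prop_star}
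There is a piecewise analytic gauge $N$ on $\R^2$ such that $K$ is not an ellipse and $\zeta_N(s)=\sum_{n\neq0}\abs n^{-s}$.
\end{proposition}
\begin{remark}
The map used below comes from the description of Thompson's group by piecewise unimodular maps, see \cite{CFP}.
\end{remark}
\begin{proof}[Proof of Proposition \ref{prop_star}]
Let $\phi:\R^2\to\R^2$ be the odd map which is the identity on $\{xy\leq0\}$ and is given on the first quadrant by
\[
\phi(x,y)\coloneqq\begin{cases}
(x-y,\,y)&\text{if $x\geq2y$},\\
(y,\,3y-x)&\text{if $y\leq x\leq2y$},\\
(x,\,x+y)&\text{if $x\leq y$}.
\end{cases}
\]
The three matrices belong to $\mathrm{SL}_2(\Z)$. They send the consecutive vectors $(1,0)$, $(2,1)$, $(1,1)$, $(0,1)$ to the consecutive vectors $(1,0)$, $(1,1)$, $(1,2)$, $(0,1)$. So $\phi$ is a homogeneous homeomorphism which permutes $\Z^2$, and $N\coloneqq\abs\phi$ has the required zeta function. We have $N(x,y)^2=x^2+y^2$ on the second quadrant and $N(1,1)^2=5$, so $N^2$ is not a quadratic form.
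\end{proof}

\subsection{Smooth convex bodies with the same zeta function}
By Theorem \ref{thm_smooth}, the zeta function of a smooth body of positive curvature tells whether the body is an ellipsoid. It does not determine a general body of this class.
\begin{proposition}\label{prop_fibre}
There are two smooth gauges on $\R^2$, with unit spheres of positive curvature, which have the same zeta function and are not equivalent under $\mathrm{GL}_2(\Z)$.
\end{proposition}
\begin{proof}[Proof of Proposition \ref{prop_fibre}]
Let $\beta_1$ and $\beta_2$ be non-zero smooth functions on $\R/\pi\Z$ with disjoint supports contained in $(0,\pi/4)$. In polar coordinates, and for small $\varepsilon>0$, put
\[
N_1\coloneqq r\bigl(1+\varepsilon\beta_1(\theta)+\varepsilon\beta_2(\theta)\bigr),\qquad
N_2\coloneqq r\bigl(1+\varepsilon\beta_1(\theta)+\varepsilon\beta_2(\pi/2-\theta)\bigr).
\]
Exchange the two coordinates of each lattice point for which $\theta$ or $\pi/2-\theta$ lies in the support of $\beta_2$. This permutation of $\Z^2$ carries the values of $N_1$ to those of $N_2$.

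An element of $\mathrm{GL}_2(\Z)$ carrying $N_1$ to $N_2$ must permute the four shortest lattice vectors. So it is orthogonal and permutes the eight octants. But $N_1$ differs from the Euclidean norm in two octants, whereas $N_2$ does so in four.
\end{proof}

\appendix
\section{An estimate for quotients of gamma factors}\label{ap_gamma}

We keep the notation of Section \ref{sec_sing}.

\begin{lemma}\label{lem_gamma}
For fixed $\sigma$ and $\abs t\to+\infty$,
\[
\abs{G(\sigma+it)}\asymp\abs t^{\lambda(\delta-2\sigma)},\qquad\abs{\chi(\sigma+it)}\asymp\abs t^{d-\sigma-1/2}.
\]
Assume that $\lambda<1/2$, or that $\lambda=1/2$ and $Q$ is suitably chosen. Then the distribution $k$ defined in \eqref{eq_k} has the following properties.
\begin{itemize}
\item It is analytic on $(0,+\infty)\setminus\{1\}$, and on all of $(0,+\infty)$ if $\lambda<1/2$.
\item It extends holomorphically to $\{0<\abs\tau<e^{-2},\ \abs{\arg\tau}<1\}$, where $k(\tau)\ll\abs\tau^{d-1-\sigma_0}$.
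\end{itemize}
\end{lemma}
\begin{proof}[Proof of Lemma \ref{lem_gamma}]
The first assertion is Stirling's formula. For large $\abs s$ in the sectors $\pi/8\leq\abs{\arg s}\leq7\pi/8$, the same formula gives
\[
\log\abs{G(s)}=-\lambda L(s)+(c_1-2\log Q)\sigma+O(\log\abs s),
\]
where $c_1$ is a real constant independent of $Q$ and
\[
L(s)\coloneqq\Re\bigl(s\log s+s\log(-s)\bigr)=2\sigma\log\abs s+O(\abs\sigma).
\]
The duplication and reflection formulas give
\[
\chi(s)=\frac{\pi^{s-d+1/2}}2\,\frac{\Gamma((d-s)/2)}{\Gamma((1-d+s)/2)},
\]
so $\chi(s)$ satisfies an estimate of the same shape with $\lambda$ replaced by $1/2$. Hence
\[
\log\abs{\kappa(s)}=\bigl(\tfrac12-\lambda\bigr)L(s)+(c_2-2\log Q)\sigma+O(\log\abs s)
\]
for a real constant $c_2$. If $\lambda=1/2$, we choose $Q\coloneqq e^{c_2/2}$. Then $\kappa(s)$ is polynomially bounded in the two sectors. If $\lambda<1/2$, then $\abs{\kappa(s)}\leq\abs s^{O(1)-c_3\abs\sigma}$ in the left halves of the sectors, for some $c_3>0$ and all large $\abs s$.

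The poles of $\kappa(s)$ lie in a strip $\abs t<t_0$, and we take $t_0>\abs{\sigma_0}$. Let $\mathcal L$ be the contour formed by the segment $[\sigma_0-it_0,\sigma_0+it_0]$ and the two rays $\sigma_0\pm it_0+\rho e^{\pm3\pi i/4}$ with $\rho\geq0$. If $\varphi$ is supported in $(0,\tau_1]$, then $\widetilde\varphi(s)\ll_j\tau_1^{-\sigma}\abs s^{-j}$ for $\sigma\leq\sigma_0$ and every $j$. So the line in \eqref{eq_k} can be moved to $\mathcal L$ if $\tau_1<1$, and for any $\tau_1$ if $\lambda<1/2$. This gives
\[
k(\tau)=\frac1{2\pi i}\int_{\mathcal L}\kappa(s)\tau^{d-s-1}\dd s
\]
on $(0,1)$, and on $(0,+\infty)$ if $\lambda<1/2$. For $\abs{\arg\tau}<1$ and $s$ on the two rays,
\[
\abs{\tau^{-s}}\ll\abs\tau^{-\sigma_0}\exp\Bigl(-\frac\rho{\sqrt2}\Bigl(\log\frac1{\abs\tau}-\abs{\arg\tau}\Bigr)\Bigr).
\]
The integral is therefore holomorphic in a complex neighbourhood of the interval concerned, and it satisfies the stated bound. If $\lambda=1/2$, the analyticity on $(1,+\infty)$ follows in the same way with rays of directions $e^{\pm\pi i/4}$.
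\end{proof}

\end{document}
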